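\documentclass{amsart}

\usepackage[left=1.25in, right=1.25in, top=1.5in, bottom=1.5in]{geometry}
\usepackage{amsmath, amssymb, amsthm, tikz-cd}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spf}{Spf}

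\newcommand{\syn}{\mathrm{Syn}}
\newcommand{\dRW}{\mathrm{dRW}}
\newcommand{\Hod}{\mathrm{Hodge}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\Free}{\mathrm{Free}}

\begin{document}

\title{An elementary approach to Ekedahl's derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a perfect field of characteristic $p>0$, Ekedahl identified coherent
complexes over the Raynaud ring with coherent complexes of $F$-gauges.
Zhang recently upgraded this to a symmetric monoidal equivalence of stable
$\infty$-categories between all $F$-gauges and all complete complexes.  We
give a short proof of Zhang's theorem, working only with Ekedahl's explicit
functor $S$.  The shifts of two cyclic modules, the Dieudonn\'e module of
$\alpha_p$ and an uncompleted domino, are sent by $S$ to generators of the
category of $F$-gauges.  Maps out of these generators are computed by
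cancelling identity maps in three-term complexes, and Schur's lemma then
gives the equivalence.  The monoidal structure comes from the
multiplicativity of the Nygaard filtration.  The proof also shows that
Ekedahl's formula computes the inverse equivalence without any boundedness
hypothesis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors
$W$ and Frobenius $\sigma$.  Integral $p$-adic cohomology over $k$ has two
categories of coefficients.  De Rham--Witt cohomology lies in the derived
category $D(R)$ of graded modules over the Raynaud ring \cite{IR}.
Crystalline cohomology, with its Nygaard filtration and divided Frobenius,
lies in the category $\Dqc(k^{\syn})$ of $F$-gauges \cite{FJ,Bhatt}.
Ekedahl wrote down a functor $S$ from the first to the second and showed
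that it is a triangulated equivalence on bounded coherent objects
\cite[Theorem~II.5.3]{Ek86}.

Illusie asked for a monoidal $\infty$-categorical form of this result, and
for a simpler proof \cite[\S6]{Illusie}.  In response, Zhang constructed a
\emph{de Rham--Witt realization} $T_{\dRW}$ in the opposite direction and
proved the following theorem \cite[Theorem~A]{Zhang}.  The purpose of this
paper is to reprove it by elementary homological algebra.

\begin{thmletter}[Ekedahl, Zhang; Theorems~\ref{thm:equivalence}
and~\ref{thm:monoidal}, Corollary~\ref{cor:perfect}]
\label{thm:A}
The functor
\[
 T_{\dRW}:\bigl(\Dqc(k^{\syn}),\otimes\bigr)\longrightarrow
 \bigl(\widehat D(R),\widehat\star^{L}\bigr)
\]
is an equivalence of symmetric monoidal stable $\infty$-categories, and it
carries $\Perf(k^{\syn})$ onto $D^b_c(R)$.  Its inverse is Ekedahl's functor
$S$, on $D^b_c(R)$ and in fact on all of $\widehat D(R)$.
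\end{thmletter}

The categories $D^b_c(R)\subset\widehat D(R)$ of coherent and of complete
complexes are recalled in Definition~\ref{def:complete}, and the completed
star product $\widehat\star^L$ in Definition~\ref{def:derived-star}.  As an
object of $D(R)$, the realization is given by
\begin{equation}\label{eq:T}
 T_{\dRW}(E)^n=\RHom\bigl(S(R(-n)),E\bigr),
\end{equation}
with $R$ acting through right multiplication on the free modules $R(-n)$.
This is how the $R$-action is defined in \cite[\S3.3]{Zhang}.  There the
underlying complex is first introduced as a limit of finite realizations of
geometric origin, and we recover that description in
Proposition~\ref{prop:finite}.

\medskip
\noindent\textbf{Two test modules.}
We test $S$ on the internal shifts of
\[
 K=R/(RF+RV)\qquad\text{and}\qquad U=R/(RF+RFd).
\]
Their images under $S$ are very small $F$-gauges, which nevertheless
generate $\Dqc(k^{\syn})$.  If $P$ is one of these modules, then
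$\RHom(S(P),S(M))$ is a three-term complex in which all but one or two
internal degrees of $M$ cancel, and what is left is $\RHom_R(P,M)$
(Proposition~\ref{prop:key}).  We need not check that this identification is
the one induced by $S$: the two differ by a nonzero endomorphism of $P$, and
every such endomorphism is invertible.  It follows that the right adjoint of
$S$ is fully faithful.  Its image consists of complete complexes because $S$
kills $R[V^{-1}]$, and a short d\'evissage shows that every complete complex
occurs.

\medskip
\noindent\textbf{The monoidal structure.}
On a free module, $S$ is the Rees construction for the Nygaard filtration.
This filtration is multiplicative, so there is a product
$S(P)\otimes S(P')\to S(P\star P')$ that is strictly associative and
commutative on complexes.  It is an equivalence by Nakayama's lemma
(Proposition~\ref{prop:product}).

\medskip
\noindent\textbf{What the proof uses.}
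The proof in \cite{Zhang} constructs chains of Nygaard stacks and derived
Hodge stacks, orients the latter, obtains Verschiebung by duality, matches
the resulting operators with those of $R$ at every finite level, and builds
the monoidal structure from cup products and projection formulas.  We use
none of these steps, and we quote no lemma from \cite{Zhang} or \cite{Ek86}.
Besides the definitions and general facts on $\infty$-categories and derived
completion, there are three inputs: the $W$-basis of $R$, the resolution
\eqref{eq:resolution} of Illusie and Raynaud, and Ekedahl's result that star
products of free modules are free, which is needed to define $\star^L$ in
the first place.  That completion is a localization \cite{LY} comes out as a
consequence.  The geometric interpretation of $F$ and $V$ and the
applications in \cite{Zhang} are outside the scope of this paper.

\medskip
\noindent\textbf{Related work.}
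The functor $S$, whose rows go back to Nygaard \cite{Nygaard}, and the star
product are Ekedahl's, as is the method of proving a K\"unneth formula by
reduction to level one \cite{Ek85,Ek86}.  He proves his equivalence in a
fixed finite range of internal degrees, using an adjoint given by generators
and relations, and Yang gives a detailed account of that approach
\cite{Yang}.  The module $U$ is the uncompleted form of the domino $U_0$ of
\cite[I, \S2]{IR}.  The values of $S$ on $U_0$ and on Dieudonn\'e modules
appear in \cite[Example~2.14]{ZhangHN}.  Testing $F$-gauges against the
skyscraper $S(U_0)$ and one further object is not new: Carmeli and Feng pair
it with the structure sheaf \cite[\S9.1]{CF} (see
\cite[Remark~2.15]{ZhangHN}), and Zhang uses it to show that $T_{\dRW}$ is
conservative \cite[\S3.4]{Zhang}.  Here the test objects also give full
faithfulness.  The role of derived $V$-completeness is suggested by the
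theory of Cartier modules and complexes \cite{AN,AR}.
Lemmas~\ref{lem:nakayama} and~\ref{lem:rees} have close counterparts in
\cite[\S3.5]{Zhang}, the formal extension from free modules in
Theorem~\ref{thm:monoidal} follows \cite[\S4.1]{Zhang}, and the \v Cech
calculation in \S\ref{sec:finite} is taken from \cite[\S3.4]{Zhang}.  Zhang
has since announced an analogue over $\mathbf Z_p$ \cite{ZhangAbs}, which
refers to \cite{Zhang} for Theorem~\ref{thm:A}.

\medskip
\noindent\textbf{Notation and conventions.}
Complexes are indexed cohomologically.  Superscripts on a complex $M$ of
graded $R$-modules denote the internal degree, and on a gauge $E$ the
weight, so $M^n$ and $E^m$ are themselves complexes.  We put
$M(a)^n=M^{n+a}$, and similarly for gauges.  We write $N/^Lf$ for the cofibre
of an operator $f$ on $N$, and $[C_0\to C_1\to C_2]$ for the total complex of
a complex of complexes with $C_0$ in column zero.  Restriction of scalars
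along $\sigma$ is $\sigma_*$, with inverse $\sigma^*$.  In fibres and
cofibres of semilinear maps we omit the twists that make the maps linear.

\section{Raynaud modules, \texorpdfstring{$F$}{F}-gauges and Ekedahl's functor}
\label{sec:setup}

We describe the two categories in \S\ref{sec:raynaud} and
\S\ref{sec:gauges}, and give in each a criterion for an object to vanish.
In \S\ref{sec:functor} we recall Ekedahl's functor and evaluate it on the
few modules that we need.

\subsection{Complete complexes of \texorpdfstring{$R$}{R}-modules}
\label{sec:raynaud}

\begin{definition}[{The Raynaud ring; \cite[I, \S1]{IR}}]
The graded ring $R$ is generated over $W$ by $F,V$ in degree $0$ and $d$ in
degree $1$, with relations
\[
 Fa=\sigma(a)F,\quad aV=V\sigma(a),\quad da=ad\quad(a\in W),\qquad
 FV=VF=p,\quad FdV=d,\quad d^2=0.
\]
We write $D(R)$ for the derived $\infty$-category of graded left
$R$-modules, and $R_r=R/(V^rR+dV^rR)$.
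\end{definition}

Put $d_j=dV^j$ and $d_{-j}=F^jd$ for $j\geq0$.  For all $j\in\mathbb Z$ we
then have
\begin{equation}\label{eq:dj}
 d_jV=d_{j+1},\qquad Fd_j=d_{j-1},\qquad d_jF=pd_{j-1},\qquad Vd_j=pd_{j+1}.
\end{equation}
The ring $R=R^0\oplus R^1$ is free as a left $W$-module.  A basis of $R^0$
consists of the $F^j$ for $j\geq0$ and the $V^j$ for $j\geq1$, and a basis of
$R^1$ consists of the $d_j$ \cite[I, \S1]{IR}.  By
\cite[I, Proposition~3.2]{IR}, left multiplications give an exact sequence
of right modules
\begin{equation}\label{eq:resolution}
 0\to R(-1)\xrightarrow{(F^r,\,-F^rd)}R(-1)\oplus R
 \xrightarrow{(dV^r,\,V^r)}R\to R_r\to0 .
\end{equation}
For a complex $M$ of graded $R$-modules, consider the commutative squares
\[
 \square^n_{r,j}:\qquad
 \begin{tikzcd}
  M^{n-1}\arrow[r,"F^r"]\arrow[d,"d_{j-r}"'] & M^{n-1}\arrow[d,"d_{j+r}"]\\
  M^n\arrow[r,"V^r"] & M^n.
 \end{tikzcd}
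\]
By \eqref{eq:resolution}, the total cofibre of $\square^n_{r,0}$ is
$(R_r\otimes^L_RM)^n$.  We also use the Koszul complex
$\Kos^n(M):=M^n/^L(F,V)$ of the commuting operators $F$ and $V$.

\begin{definition}[Complete and coherent complexes]
\label{def:complete}
The \emph{completion} of $M\in D(R)$ is
$\widehat M=R\varprojlim_r(R_r\otimes_R^LM)$, with its natural $R$-action
\cite[Construction~2.24]{LY}.  We call $M$ \emph{complete} if
$M\to\widehat M$ is an equivalence, and \emph{coherent} if it is complete,
cohomologically bounded, and $\bigoplus_{n,q}H^q(R_1\otimes^L_RM)^n$ is
finite-dimensional over $k$.  These objects form the full stable
subcategories $\widehat D(R)$ and $D^b_c(R)$.
\end{definition}

\begin{lemma}[A criterion for completeness]
\label{lem:complete}
If every $M^n$ is derived $p$-complete and satisfies
$R\varprojlim(\cdots\xrightarrow{V}M^n\xrightarrow{V}M^n)=0$, then $M$ is
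complete.
\end{lemma}

\begin{proof}
The projection $R_{r+1}\to R_r$ is induced by the map
$\square^n_{r+1,0}\to\square^n_{r,0}$ that is $1$ at the lower right corner,
$p$ at the upper left corner, and $V$ at the other two.  So only the lower
right corner $M^n$ survives in the limit.
\end{proof}

\begin{lemma}[D\'evissage]
\label{lem:devissage}
Let $M\in D(R)$, and let $n$ be an integer with $(R_1\otimes^L_RM)^n=0$.
\begin{enumerate}
\item We have $\Kos^n(M)\simeq\Kos^{n-1}(M)[1]$.
\item If also $\Kos^n(M)=0$, then $(R_r\otimes^L_RM)^n=0$ for all $r$, and so
 $\widehat M^n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking horizontal cofibres in $\square^n_{1,j}$ gives maps
$q_j:M^{n-1}/^LF\to M^n/^LV$.  By \eqref{eq:dj} they satisfy $q_jV=q_{j+1}$
and $Fq_j=q_{j-1}$, and by hypothesis $q_0$ is an equivalence.  The cofibre
of $q_{-1}$ is $\Kos^n(M)$ because $q_{-1}=Fq_0$, and it is
$\Kos^{n-1}(M)[1]$ because $q_{-1}V=q_0$.  This proves (1).

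In case (2) we get $\Kos^{n-1}(M)=0$, so $V$ is invertible on $M^{n-1}/^LF$
and every $q_j$ is an equivalence.  Thus all $\square^n_{1,j}$ are
cocartesian.  Hence so is $\square^n_{r,0}$, which is the horizontal
composite of the $\square^n_{1,j}$ for $j=1-r,3-r,\dots,r-1$.
\end{proof}

\subsection{Generators for \texorpdfstring{$F$}{F}-gauges}
\label{sec:gauges}

Let $A=W[u,t]/(ut-p)$, with $u$ of weight $1$ and $t$ of weight $-1$.  The
stack $k^{\syn}$ is obtained from $\Spf(A)/\mathbb G_m$ by gluing the loci
$u\neq0$ and $t\neq0$ along Frobenius \cite[\S\S4.1--4.2]{Bhatt}.  We need
only the resulting description of its quasi-coherent complexes.

\begin{definition}[Gauges and $F$-gauges]
A \emph{gauge} is an object $E$ of the derived $\infty$-category of graded
$A$-modules that is derived $p$-complete in each weight.  Let $E^{\infty}$
and $E^{-\infty}$ be the derived $p$-completed colimits of the $E^m$ along
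$u$ and along $t$, and put $E_{\Hod}=E/^L(u,t)=k\otimes^L_AE$.  An
\emph{$F$-gauge} is a gauge with an equivalence
$\sigma^*E^\infty\simeq E^{-\infty}$.  It is \emph{perfect} if its gauge is a
retract of a finite complex of finite free graded $A$-modules.
\end{definition}

Thus $\Dqc(k^{\syn})$ is the equalizer of two colimit-preserving symmetric
monoidal functors on gauges.  It is stable and presentably symmetric
monoidal, with
\begin{equation}\label{eq:maps}
 \RHom(E',E)=\fib\bigl(\RHom_A(E',E)\to\RHom_W(E'^{-\infty},E^{-\infty})\bigr),
\end{equation}
where the arrow is the difference of the maps induced by the two functors.
The structure maps of the two colimits give a linear map $\iota$ and a
$\sigma$-semilinear map $\varphi$ from each $E^m$ to $E^{-\infty}$, with
\[
 \iota t=\iota,\qquad\iota u=p\iota,\qquad\varphi u=\varphi,\qquad\varphi t=p\varphi .
\]

By a \emph{strict $F$-gauge} we mean an actual complex $E$ of graded
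$A$-modules with an isomorphism of complexes
$\sigma^*\colim_uE^m\cong\colim_tE^m$.  Its derived $p$-completion is an
$F$-gauge, which we denote by the same letter.  The fibres of $u$, $t$ and
$p$ are not changed by this completion.

\begin{definition}[The test objects]
For $m\in\mathbb Z$ put
\[
 \delta_m=(A/(u,t))(-m),\qquad \kappa_m=(A/u)(-m)\oplus(A/t)(-m-1).
\]
Both colimits of $\delta_m$ vanish.  Both colimits of $\kappa_m$ are $k$, one
coming from each summand, and we glue them by matching the generators.  So
$\delta_m$ and $\kappa_m$ are $F$-gauges.
\end{definition}

We apply \eqref{eq:maps} to the Koszul resolutions of $A/(u,t)$, $A/u$ and
$A/t$.  The last two become $W\xrightarrow{p}W$ in the colimits along $t$ and
along $u$ respectively, and become acyclic in the opposite colimits.  This
gives
\begin{equation}\label{eq:delta}
 \RHom(\delta_m,E)\simeq
 \bigl[E^m\xrightarrow{(u,\,t)}E^{m+1}\oplus E^{m-1}\xrightarrow{(t,\,-u)}E^m\bigr]
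 \simeq E_{\Hod}^m[-2]
\end{equation}
and, with $Y=\fib(p:E^{-\infty}\to E^{-\infty})$,
\begin{equation}\label{eq:kappa}
 \RHom(\kappa_m,E)\simeq\fib\Bigl(
 \fib(E^m\xrightarrow{u}E^{m+1})\oplus\fib(E^{m+1}\xrightarrow{t}E^m)
 \xrightarrow{(\iota,\,-\varphi)}Y\Bigr).
\end{equation}

\begin{lemma}[Generation]
\label{lem:generation}
If $\RHom(\delta_m,E)=0$ and $\RHom(\kappa_m,E)=0$ for all $m$, then the
$F$-gauge $E$ is zero.
\end{lemma}

\begin{proof}
By \eqref{eq:delta} we have $E_{\Hod}=0$, so $t$ is invertible on the gauge
$\fib(u)$.  Each weight of $\fib(u)$ therefore maps isomorphically by $\iota$
to the colimit along $t$, which is $Y$.  Likewise $\varphi$ identifies each
weight of $\fib(t)$ with $Y$.  Now \eqref{eq:kappa} reads
$0\simeq\fib(Y\oplus Y\to Y)\simeq Y$.  Hence $u$ and $t$ are invertible on
$E$.  Then so is $p$, and $E=0$ by $p$-completeness.
\end{proof}

A gauge has \emph{finite level} if $u:E^m\to E^{m+1}$ is an equivalence for
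$m\gg0$ and $t:E^{m+1}\to E^m$ is an equivalence for $m\ll0$.  Such gauges
are closed under cofibres and retracts, and include the perfect ones.

\begin{lemma}[Nakayama's lemma]
\label{lem:nakayama}
Let $E$ be a gauge of finite level.  If $E_{\Hod}=0$, then $E=0$.  If
$E_{\Hod}$ has finite-dimensional total cohomology, then $E$ is perfect.
\end{lemma}

\begin{proof}
Suppose that $E_{\Hod}$ has cohomology only in degrees $\leq q$.  The same
holds for $E/^Lu$, by descending induction on the weight, since $E/^Lu$
vanishes in large weights and the cofibre of $t$ on it is $E_{\Hod}$.  By
symmetry it holds for $E/^Lt$.  So it holds for $E/^Lp$, as $p=ut$, and then
for $E$, by $p$-completeness.  This gives the first claim.

For the second, let $q$ be the top degree of $E_{\Hod}\neq0$.  By what we
have shown, $H^q(E)\to H^q(E_{\Hod})$ is surjective.  Lift a nonzero
homogeneous class to a map $A(-m)[-q]\to E$.  Passing to its cofibre lowers
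the total dimension of $H^*(E_{\Hod})$ by one, and we conclude by induction.
\end{proof}

\subsection{Ekedahl's functor}
\label{sec:functor}

\begin{construction}[{Ekedahl's functor; \cite[Definition~II.3.1]{Ek86}}]
\label{con:S}
Let $M$ be any complex of graded $R$-modules.  Write $\mathbf s$ for
totalization by direct sums, in which the term of $M^i$ of cohomological
degree $q$ has degree $i+q$.  Put
\[
 S(M)^m=\mathbf s\bigl(\cdots\xrightarrow{d}\sigma_*M^{m-2}\xrightarrow{d}
 \sigma_*M^{m-1}\xrightarrow{dV}M^m\xrightarrow{d}M^{m+1}\xrightarrow{d}\cdots\bigr).
\]
We call the part coming from $M^i$ the \emph{$i$-th entry}, and define maps
on the $i$-th entry by the table
\[
 \begin{array}{l|ccc}
  & i<m & i=m & i>m\\\hline
  u:S(M)^m\to S(M)^{m+1} & 1 & F & p\\
  t:S(M)^{m+1}\to S(M)^m & p & V & 1\\
  \iota:S(M)^m\to\mathbf s(M) & p^{m-i-1}V & 1 & 1\\
  \varphi:S(M)^m\to\mathbf s(M) & 1 & F & p^{i-m}F
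 \end{array}
\]
These are chain maps by \eqref{eq:dj}, and $ut=tu=p$.  Entry by entry,
$\iota$ identifies the colimit along $t$ with $\mathbf s(M)$, and $\varphi$
identifies the colimit along $u$ with $\sigma_*\mathbf s(M)$.  So $S(M)$ is a
strict $F$-gauge.
\end{construction}

We do not bound the internal degrees, so it is not yet clear that $S$
inverts quasi-isomorphisms.  This will be Corollary~\ref{cor:derived}.

Let $K=R/(RF+RV)$ and $U=R/(RF+RFd)$, and let $R[V^{-1}]$ be the colimit of
the left module $R$ along right multiplication by $V$.

\begin{lemma}[Three modules]
\label{lem:three}
For $m\in\mathbb Z$ and $M\in D(R)$ we have, naturally in $M$,
\[
 \begin{aligned}
 S(K(-m))&\simeq\kappa_m[-m], &
 \RHom_R(K(-m),M)&\simeq\Kos^m(M)[-2],\\
 S(U(1-m))&\simeq\delta_m[-m], &
 \RHom_R(U(1-m),M)&\simeq(R_1\otimes^L_RM)^m[-2],\\
 S(R[V^{-1}](-m))&\simeq0, &
 \RHom_R(R[V^{-1}](-m),M)&\simeq R\varprojlim(M^m,V).
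 \end{aligned}
\]
Every nonzero endomorphism of $K$ or of $U$ is invertible.
\end{lemma}

\begin{proof}
Right multiplication by $F$ and by $V$ is injective on $R$, and the bases
give
\[
 R/RV=\bigoplus_{j\geq0}kF^j,\qquad
 R/RF=\bigoplus_{j\geq0}kV^j\oplus\bigoplus_{j\in\mathbb Z}kd_j .
\]
Right multiplication by $F$ is injective on $R/RV$, with cokernel $K=k$.
Right multiplication by $Fd$ is the injection $(R/RV)(-1)\to R/RF$,
$F^j\mapsto d_{-j-1}$, with cokernel
\[
 U=\bigoplus_{j\geq0}kV^j\oplus\bigoplus_{j\geq0}kd_j .
\]
So $K$ and $U$ are resolved by the squares of free modules that express the
identities $V\cdot F=F\cdot V$ and $V\cdot Fd=dV\cdot F$.  Shifting these and
mapping them into $M$ gives the Koszul square on $M^m$ and
$\square^m_{1,0}$.  This proves the first two formulas on the right, and the
third is immediate.

The formula for $S(K(-m))$ is read off from the table.  On $U$ the map $d$ is
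bijective, and $dV$ is injective with cokernel $kd_0$.  So the only
cohomology of $S(U(1-m))$ is $k$, in weight $m$ and degree $m$.  The module
$R[V^{-1}]$ has $W$-basis $V^j,d_j$ for $j\in\mathbb Z$, with $d(V^j)=d_j$.
Both $d$ and $dV$ are bijective from its degree $0$ to its degree $1$, so
$S(R[V^{-1}](-m))$ is acyclic in every weight.

The last claim is clear for $K$.  An endomorphism of $U$ sends $1$ to an
element $\sum a_jV^j$ killed by $Fd$.  As $Fd\cdot V^j=d_{j-1}$, this element
is a scalar $a_0$, and for $a_0\neq0$ the inverse is $1\mapsto a_0^{-1}$.
\end{proof}

\begin{lemma}[The Nygaard filtration]
\label{lem:rees}
Let $P$ be a $p$-torsion-free graded $R$-module, and let $\phi$ be the
operator on $P[1/p]$ given by $p^iF$ in degree $i$.  Then $\iota$ identifies
$S(P)^m$ with the subcomplex
\[
 \cN^mP=\{x\in P:\phi(x)\in p^mP\}
\]
of $(P,d)$.  Under this identification $t$ is the inclusion, $u=p$ and
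$\varphi=p^{-m}\phi$.  Moreover, $S(R(-n))$ is a two-term complex of free
graded $A$-modules generated in weights $n$ and $n+1$.
\end{lemma}

\begin{proof}
In degrees $i\geq m$ the condition on $x$ is empty.  For $i<m$, the equation
$Fx=p^{m-i}y$ is equivalent to $x=p^{m-i-1}Vy$, and $V$ is injective.  This
gives the identification, and the formulas for $t,u,\varphi$ follow from the
table.  Finally, $VR^0$ has $W$-basis $pF^j$ for $j\geq0$ and $V^j$ for
$j\geq1$, while $VR^1=pR^1$.  So the $F^j$ in weight $n$, together with the
$V^j$ and $d_j$ in weight $n+1$, form an $A$-basis of
$\bigoplus_m\cN^mR(-n)$.
\end{proof}

\section{Ekedahl's derived equivalence}
\label{sec:equivalence}

Here we prove all of Theorem~\ref{thm:A} except the compatibility with
products.  The only calculation is in \S\ref{sec:key}.  We deduce the
equivalence in \S\ref{sec:proof} and match the finiteness conditions in
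\S\ref{sec:perfect}.

\subsection{Maps out of the test objects}
\label{sec:key}

\begin{proposition}[Cancellation]
\label{prop:key}
For every complex $M$ of graded $R$-modules there are equivalences, natural
in maps of complexes,
\begin{enumerate}
\item $\RHom(\kappa_m,S(M))\simeq\Kos^m(M)[-m-2]$;
\item $S(M)^m_{\Hod}\simeq(R_1\otimes^L_RM)^m[-m]$.
\end{enumerate}
If the terms of $M$ are free, then \textup{(2)} is induced by the map
$\rho:S(M)^m\to(R_1\otimes_RM)^m[-m]$ that takes the class of the $m$-th
entry.
\end{proposition}

\begin{proof}
Write $S^m=S(M)^m$.  By \eqref{eq:delta} and \eqref{eq:kappa}, both left
sides are total complexes of three-term sequences whose maps preserve
entries.  The entries $\geq i$ form a subcomplex for every $i$.  Suppose that
the sequence is short exact on each entry above a given one, or on each entry
below a given one.  Then the corresponding subcomplex, or quotient, is the
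total complex of a short exact sequence of complexes.  It is therefore
acyclic and can be discarded, even if it has infinitely many entries.

(1) The sequence is
\[
 S^m\oplus S^{m+1}\longrightarrow S^{m+1}\oplus S^m\oplus\mathbf s(M)
 \longrightarrow\mathbf s(M),
\]
with maps $(x,y)\mapsto(ux,\,ty,\,\iota x-\varphi y)$ and
$(x',y',z)\mapsto\iota x'-\varphi y'-pz$.  On an entry $i>m$, the map $t$ and
both maps $\iota$ are identities, so the sequence is short exact.  The same
holds on an entry $i<m$, where $u$ and both maps $\varphi$ are identities.
On the $m$-th entry the maps are
\[
 (x,y)\mapsto(Fx,\,Vy,\,x-y),\qquad(x',y',z)\mapsto Vx'-Fy'-pz .
\]
The subcomplex cut out by $x=y$ and $z=0$ is the Koszul complex of $F,V$ on
$M^m[-m]$, and the quotient is the cone of an identity map.  This proves (1).

(2) The sequence is
$S^m\xrightarrow{(u,t)}S^{m+1}\oplus S^{m-1}\xrightarrow{(t,-u)}S^m$.  It is
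short exact on entries $i>m$, where both maps $t$ are identities, and on
entries $i<m-1$, where both maps $u$ are identities.  The entries $m-1$ and
$m$ form the diagram
\[
 \begin{tikzcd}[column sep=large]
  M^{m-1}\arrow[r,"{(1,\,V)}"]\arrow[d,"dV"'] &
  M^{m-1}\oplus M^{m-1}\arrow[r,"{(p,\,-F)}"]\arrow[d,"d\oplus d"] &
  M^{m-1}\arrow[d,"dV"]\\
  M^m\arrow[r,"{(F,\,1)}"] & M^m\oplus M^m\arrow[r,"{(V,\,-p)}"] & M^m .
 \end{tikzcd}
\]
The left column injects into the middle one, so we may divide by it and its
image.  The cokernel is identified with $M^{m-1}$ by $(y,z)\mapsto Vy-z$ in
the top row, and with $M^m$ by $(y,z)\mapsto y-Fz$ in the bottom row.  Since
\[
 py-Fz=F(Vy-z),\qquad Vy-pz=V(y-Fz),\qquad dy-Fdz=Fd(Vy-z),
\]
what remains is the square $\square^m_{1,0}$.  This proves (2).  Its lower
right corner is the $m$-th entry of the last term $S^m$.  If the terms of $M$
are free, then \eqref{eq:resolution} stays exact after tensoring with $M$,
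which gives the last claim.
\end{proof}

\begin{corollary}[Ekedahl's functor on unbounded complexes]
\label{cor:derived}
Construction~\ref{con:S} induces a colimit-preserving functor
$S:D(R)\to\Dqc(k^{\syn})$, whose right adjoint is $T_{\dRW}$.
\end{corollary}

\begin{proof}
If $f$ is a quasi-isomorphism, then by Proposition~\ref{prop:key} the cofibre
of $S(f)$ satisfies the hypothesis of Lemma~\ref{lem:generation}.  So $S(f)$
is an equivalence, and $S$ descends to $D(R)$
\cite[Proposition~1.3.5.15]{HA}.  It preserves short exact sequences and
direct sums of complexes, hence all colimits.  It therefore has a right
adjoint $T$ \cite[Corollary~5.5.2.9]{HTT}.  By adjunction
$T(E)^n=\RHom(S(R(-n)),E)$, functorially in the free module $R(-n)$.  This is
\eqref{eq:T} together with its $R$-action.
\end{proof}

From now on we write $T$ for $T_{\dRW}$.

\subsection{Proof of the equivalence}
\label{sec:proof}

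\begin{lemma}[Full faithfulness on the test modules]
\label{lem:schur}
Let $P$ be an internal shift of $K$ or of $U$.  For all $M\in D(R)$, the
functor $S$ induces an equivalence $\RHom_R(P,M)\to\RHom(S(P),S(M))$.
\end{lemma}

\begin{proof}
Since $M$ can be shifted, it is enough to treat Hom groups in the homotopy
categories.  Lemma~\ref{lem:three}, Proposition~\ref{prop:key} and
\eqref{eq:delta} give an isomorphism
\[
 \theta:\Hom(S(P),S(M))\xrightarrow{\ \sim\ }\Hom(P,M).
\]
It is natural in maps of complexes, hence in all maps of the derived
category.  Put $e=\theta(\mathrm{id}_{S(P)})\in\Hom(P,P)$.  Then $e\neq0$
because $S(P)\neq0$, so $e$ is invertible by Lemma~\ref{lem:three}.
Naturality gives $\theta(S(f))=f\circ e$ for every $f:P\to M$.  Hence
$f\mapsto S(f)$ is bijective.
\end{proof}

\begin{theorem}[The equivalence]
\label{thm:equivalence}
The functor $T$ is an equivalence $\Dqc(k^{\syn})\simeq\widehat D(R)$, with
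inverse $S$.  For every $M\in D(R)$, the unit $M\to TS(M)$ is the completion
map.
\end{theorem}

\begin{proof}
Let $E$ be an $F$-gauge and let $P$ be as in Lemma~\ref{lem:schur}.  The
composite
\[
 \RHom_R(P,T(E))\longrightarrow\RHom(S(P),ST(E))\longrightarrow\RHom(S(P),E)
\]
is the adjunction equivalence, and the first arrow is an equivalence by that
lemma.  So the second arrow is one too.  Up to shift, the $S(P)$ are the
$\delta_m$ and $\kappa_m$.  Thus the counit $ST(E)\to E$ is an equivalence by
Lemma~\ref{lem:generation}, and $T$ is fully faithful.

Each $T(E)^m$ is derived $p$-complete, being a mapping complex into $E$.  By
Lemma~\ref{lem:three} and adjunction,
\[
 R\varprojlim(T(E)^m,V)\simeq\RHom\bigl(S(R[V^{-1}](-m)),E\bigr)=0 .
\]
So $T(E)$ is complete by Lemma~\ref{lem:complete}.

Finally, let $C$ be the cofibre of the unit $M\to TS(M)$.  Since the counit
is an equivalence, $S(C)=0$.  By Proposition~\ref{prop:key}, $R_1\otimes^L_RC$
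and all $\Kos^m(C)$ vanish, so $\widehat C=0$ by Lemma~\ref{lem:devissage}.
The unit is thus a map to a complete object that becomes an equivalence after
completion.  This identifies it with $M\to\widehat M$.  In particular, every
complete $M$ lies in the essential image of $T$.
\end{proof}

\subsection{Perfect \texorpdfstring{$F$}{F}-gauges}
\label{sec:perfect}

\begin{corollary}[Perfect and coherent objects]
\label{cor:perfect}
A complete complex $M$ is coherent if and only if $E=S(M)$ is perfect.  In
that case $M$ lies in a finite range of internal degrees.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:key}(2), the total cohomology of $E_{\Hod}$ has the
same dimension as that of $R_1\otimes^L_RM$.  Under either hypothesis this
dimension is finite, so there is an $N$ with $(R_1\otimes^L_RM)^n=0$ for
$|n|>N$.

Suppose that $M$ is coherent.  As $M$ is bounded, the complexes $\Kos^n(M)$
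have cohomology in an interval independent of $n$.  But
$\Kos^n(M)\simeq\Kos^{n-1}(M)[1]$ for $|n|>N$ by
Lemma~\ref{lem:devissage}(1).  So $\Kos^n(M)=0$ for these $n$, and then
$M^n=0$ by Lemma~\ref{lem:devissage}(2).  We may therefore replace a complex
representing $M$ by its subquotient $M^{\geq-N}/M^{>N}$.  The table in
Construction~\ref{con:S} now shows that $E$ has finite level, so $E$ is
perfect by Lemma~\ref{lem:nakayama}.

Conversely, suppose that $E$ is perfect, hence of finite level.  For
$m\gg0$, the first summand in \eqref{eq:kappa} vanishes and $\varphi$ maps the
second isomorphically to $Y$.  For $m\ll0$ the same holds with the roles
reversed.  So $\Kos^m(M)=0$ for $|m|\gg0$ by Proposition~\ref{prop:key}(1),
and only finitely many $M^m$ are nonzero by Lemma~\ref{lem:devissage}(2).
Each $M^m\simeq\RHom(S(R(-m)),E)$ is bounded by \eqref{eq:maps}, because $E$
and $E^{-\infty}$ are bounded and $S(R(-m))$ is a two-term complex of free
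$A$-modules (Lemma~\ref{lem:rees}).  Thus $M$ is bounded, hence coherent.
\end{proof}

\section{Multiplicative structures}
\label{sec:products}

We recall the star product in \S\ref{sec:star}.  In \S\ref{sec:monoidal} we
make $S$ symmetric monoidal, first on free modules and then on $D(R)$.  This
finishes the proof of Theorem~\ref{thm:A}.

\subsection{The star product}
\label{sec:star}

\begin{definition}[{The star product; \cite[Definition~I.3.1]{Ek85}}]
For graded $R$-modules $M$ and $N$, the graded $R$-module $M\star N$ is
generated by $W$-bilinear symbols $x\star y$ of degree $i+j$, for $x\in M^i$
and $y\in N^j$, subject to
\begin{equation}\label{eq:star}
 \begin{gathered}
 F(x\star y)=Fx\star Fy,\qquad d(x\star y)=dx\star y+(-1)^ix\star dy,\\
 Vx\star y=V(x\star Fy),\qquad x\star Vy=V(Fx\star y).
 \end{gathered}
\end{equation}
\end{definition}

This is a symmetric monoidal structure which commutes with direct sums in
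each variable.  Its symmetry is $x\star y\mapsto(-1)^{ij}y\star x$, and its
unit is $W$ with $F=\sigma$ and $d=0$.  A star product of free modules is
free \cite[Proposition~I.3.2]{Ek85}.  So the category $\Free$ of graded free
modules is non-unital symmetric monoidal.  To avoid questions of size, we
allow only countable rank.

\begin{definition}[{Derived and completed products; \cite[\S3.2]{LY}}]
\label{def:derived-star}
One obtains $D(R)$ from $\Free$ by freely adjoining colimits, keeping the
existing direct sums, and stabilizing.  The product $\star^L$ is the induced
non-unital symmetric monoidal structure \cite[\S\S4.8.1--4.8.2]{HA}, which
has $W$ as a unit.  The product $\widehat\star^L$ is the symmetric monoidal
structure on $\widehat D(R)$ that makes completion symmetric monoidal.
\end{definition}

Write $\overline M=R_1\otimes_RM=M/(VM+dVM)$.  The next lemma is in
\cite[Chapter~I]{Ek85}; we include a proof for convenience.

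\begin{lemma}[The star product at level one]
\label{lem:level-one}
The map $\overline M\otimes_k\overline N\to\overline{M\star N}$,
$x\otimes y\mapsto x\star y$, is an isomorphism.
\end{lemma}

\begin{proof}
It is well defined by \eqref{eq:star}.  The span of the symbols is stable
under $F$ and $d$, so the basis of $R$ shows that the map is surjective.  To
construct a left inverse, put $Z=\overline M\otimes_k\overline N$.  Let $H^n$
be the group of sequences $(a_j,b_j)_{j\geq0}$ in $Z^n\times Z^{n+1}$, with
$W$ acting on the $j$-th term through $\sigma^j$.  With $b_{-1}=0$, the
formulas
\[
 F(a_j,b_j)=(a_{j+1},0),\qquad V(a_j,b_j)=(0,b_{j-1}),\qquad d(a_j,b_j)=(b_j,0)
\]
make $H$ a graded $R$-module.  For $x\in M^i$, the pairing
\[
 (x,y)\longmapsto
 \bigl(F^jx\otimes F^jy,\ F^jdx\otimes F^jy+(-1)^iF^jx\otimes F^jdy\bigr)_j
\]
satisfies \eqref{eq:star}, because $F^jV$, $F^jdF$ and $dV$ vanish in $R_1$
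and $F^{j+1}dV=F^jd$.  It thus defines a map $M\star N\to H$.  The coordinate
$a_0$ kills $VH+dVH$, and composing with it gives the left inverse.
\end{proof}

\subsection{Ekedahl's functor is symmetric monoidal}
\label{sec:monoidal}

Let $P,P'\in\Free$.  In the notation of Lemma~\ref{lem:rees} we have
$\phi(x\star y)=\phi(x)\star\phi(y)$, and hence
$\cN^mP\star\cN^nP'\subset\cN^{m+n}(P\star P')$.  By the Leibniz rule,
$x\otimes y\mapsto x\star y$ is therefore a map of complexes of graded
$A$-modules
\[
 \mu:S(P)\otimes_AS(P')\longrightarrow S(P\star P').
\]
It commutes with $\iota$ and $\varphi$, so it is a map of strict $F$-gauges.
It is associative and symmetric because $\star$ is.

\begin{proposition}[Products of free modules]
\label{prop:product}
The map $\mu$ is an equivalence in $\Dqc(k^{\syn})$.
\end{proposition}

\begin{proof}
Both sides commute with direct sums, so we may take $P$ and $P'$ of rank
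one.  Then $P\star P'$ is free and lies in finitely many internal degrees.
By Lemma~\ref{lem:rees}, both sides are bounded complexes of free $A$-modules
generated in finitely many weights, so they have finite level.  By
Lemma~\ref{lem:nakayama} it suffices to show that $k\otimes_A\mu$ is a
quasi-isomorphism.

By Proposition~\ref{prop:key}, $\rho$ is a quasi-isomorphism from
$k\otimes_AS(P)$ to $\overline P$, where $\overline P^m$ is placed in weight
$m$ and degree $m$.  The same holds for $P'$ and $P\star P'$.  In view of
Lemma~\ref{lem:level-one}, it remains to check that
\[
 \rho(x\star y)=\rho(x)\star\rho(y)
\]
for $x\in\cN^mP$ of degree $i$ and $y\in\cN^nP'$ of degree $j$.  This is
clear if $(i,j)=(m,n)$.  Otherwise the right side is zero.  The left side can
only be nonzero if $i+j=m+n$, and then $i<m$ or $j<n$.  In that case $x$ or
$y$ lies in the image of $V$, hence so does $x\star y$, and the left side is
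zero as well.
\end{proof}

\begin{theorem}[Compatibility with products]
\label{thm:monoidal}
The functor $S:(D(R),\star^L)\to(\Dqc(k^{\syn}),\otimes)$ has a symmetric
monoidal structure.  It induces a symmetric monoidal equivalence
$(\widehat D(R),\widehat\star^L)\simeq(\Dqc(k^{\syn}),\otimes)$ with inverse
$T$.
\end{theorem}

\begin{proof}
The strict $F$-gauges that are $K$-flat over $A$ form an ordinary symmetric
monoidal category.  Its functor to $\Dqc(k^{\syn})$ is symmetric monoidal,
since inverting quasi-isomorphisms and $p$-completing are, compatibly with
the colimits along $u$ and $t$.  For $P\in\Free$ the complex $S(P)$ is
$K$-flat by Lemma~\ref{lem:rees}, and $\mu$ makes $P\mapsto S(P)$ a non-unital
lax symmetric monoidal functor of ordinary categories.  By
Proposition~\ref{prop:product}, the composite $\Free\to\Dqc(k^{\syn})$ is
non-unital symmetric monoidal.

By the universal property in Definition~\ref{def:derived-star}, so is its
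colimit-preserving extension to $D(R)$, which is $S$ by
Corollary~\ref{cor:derived}.  As $\cN^mW=p^{\max(m,0)}W$ with
$\varphi=p^{-m}\sigma$, the object $S(W)$ is the unit $F$-gauge $A$.  A
non-unital symmetric monoidal functor that sends the unit to an object
equivalent to the unit is canonically symmetric monoidal
\cite[Corollary~5.4.4.7]{HA}.  This proves the first claim.

By Theorem~\ref{thm:equivalence}, $S$ is the composite of the localization
$D(R)\to\widehat D(R)$ and an equivalence.  The universal property of a
symmetric monoidal localization \cite[Proposition~4.1.7.4]{HA} makes this
equivalence symmetric monoidal, and hence also its inverse $T$.
\end{proof}

\section{The finite de Rham--Witt realizations}
\label{sec:finite}

Nothing above depends on this section.  We check here that \eqref{eq:T} is
the limit of the geometric functors $T_{\dRW_r}$ of \cite[\S2.3]{Zhang}.

These are defined as follows.  Pull an $F$-gauge $E$ back to a chain of $r$
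copies of $\Spf(A)/\mathbb G_m$, numbered $a=0,\dots,r-1$ and glued along
Frobenius.  Then push forward to $\Spf(W[u,t]/(ut-p^r))/\mathbb G_m$, along
the map given on the $a$-th copy by $(u,t)\mapsto(p^au,\,p^{r-1-a}t)$.  Only
consecutive copies meet, so the result is the \v Cech complex
\[
 \cN_r(E)^m=\fib\Bigl(\bigoplus_{a=0}^{r-1}E^m\longrightarrow
 \bigoplus_{a=0}^{r-2}E^{-\infty}\Bigr),\qquad
 (x_a)\longmapsto(\iota x_a-\varphi x_{a+1}).
\]
This is the $r$-Nygaard filtration of Andriopoulos \cite{And}.  We normalize
the $W$-action to be the given one on $x_{r-1}$.  Through $t$, the quotient
$\cN_r(E)/^Lu$ is a filtered complex of $W/p^r$-modules, and $T_{\dRW_r}(E)$
is its associated cochain complex.  This has $(\cN_r(E)/^L(u,t))^m[m]$ in
internal degree $m$, and $d$ is given by the boundary maps.  The restriction
map to level $r-1$ forgets $x_0$.

\begin{proposition}[Finite reductions]
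\label{prop:finite}
There are natural equivalences $T_{\dRW_r}(E)\simeq R_r\otimes^L_RT(E)$,
compatible with $d$ and with restriction.  Hence
$T(E)\simeq R\varprojlim_rT_{\dRW_r}(E)$.
\end{proposition}

\begin{proof}
Represent $T(E)$ by a complex $M$ of free modules, so that $E\simeq S(M)$.
Since we divide by $u$, we may compute with the strict $F$-gauge $S(M)$.  On
each entry one of $\iota,\varphi$ is the identity.  So the \v Cech
differential is surjective, and a tuple in its kernel is freely determined by
$x_0$ on entries $i<m$ and by $x_{r-1}$ on entries $i\geq m$.  On entry $m-1$
we have $x_{r-1}=V^{r-1}x_0$, and on entry $m$ we have $x_0=F^{r-1}x_{r-1}$.
In these coordinates the kernel, with its maps $u$ and $t$, is given by
Construction~\ref{con:S} with $(p^r,F^r,V^r)$ in place of $(p,F,V)$.

Taking classes of the entries $\geq m$ maps the kernel in weight $m$ to
$\mathbf s((R_r\otimes_RM)^{\geq m})$.  These maps commute with $t$ and kill
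the image of $u$.  They also commute with restriction, which is the identity
on entries $\geq m$.  So they define a filtered map from $\cN_r(E)/^Lu$ to
$\mathbf s(R_r\otimes_RM)$, filtered by internal degree, whose associated
cochain complex is $R_r\otimes_RM\simeq R_r\otimes^L_RM$.  The proof of
Proposition~\ref{prop:key}(2) used only $FV=VF=p$, $FdV=d$ and
\eqref{eq:resolution}.  It therefore applies to $(p^r,F^r,V^r)$ and shows
that this map is an equivalence on graded pieces.  The last claim follows
because $T(E)$ is complete.
\end{proof}

\end{document}
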